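\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde\varepsilon}
\newcommand{\tdelta}{\tilde\delta}
\newcommand{\dQ}{\delta_{\rm Q}}
\newcommand{\dC}{\delta_{\rm C}}
\newcommand{\dP}{\delta_{\rm pure}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{The Composition Theorem for Quantum Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kairouz, Oh and Viswanath found the exact privacy level of $k$ adaptively chosen $(\eps,\delta)$-differentially private mechanisms with classical outputs. We extend their theorem to mechanisms that release quantum states to an adaptive adversary with quantum memory. Their formula remains valid, at every privacy level, after adding $\delta\cdot\min\{5k,\,O(k\eps+\sqrt k\log k)\}$ to the additive parameter. In particular, advanced composition holds against joint measurements when $\delta>0$. The correction cannot be dropped: the classical optimal and advanced composition theorems are both false for quantum outputs, already for non-adaptive queries. In the high privacy regime we determine the correction to leading order. The optimal additive parameter at level $\teps$ is $k\delta+(1+o(1))\,k\eps\delta/(2(1-e^{-\teps}))$.
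\end{abstract}

\section{Introduction}

Differential privacy \cite{DMNS06,DKM06} asks that no test on the output of a mechanism can reliably tell two neighboring databases apart. The requirement keeps its meaning when the output is a quantum state. A \emph{test} is then an operator $0\le T\le I$.

\begin{definition}[Quantum differential privacy \cite{ZY17,HRF23}]
A mechanism $\mathcal M$ that maps databases to density operators is \emph{$(\eps,\delta)$-differentially private} if, for all neighbors $D,D'$ and all tests $T$,
\[
\Tr T\mathcal M(D)\le e^{\eps}\Tr T\mathcal M(D')+\delta .
\]
\end{definition}

For classical outputs, composition is understood exactly. Dwork, Rothblum and Vadhan \cite{DRV10} showed that the first parameter grows like $\eps\sqrt k$ rather than $k\eps$. Kairouz, Oh and Viswanath \cite{KOV17} found the optimal bound, and Murtagh and Vadhan \cite{MV18} extended it to unequal parameters. The optimal bound rests on Blackwell's theorem, by which every private pair of distributions can be simulated from one pair on four points.

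For quantum outputs, simulation from a classical pair is still possible when $\delta=0$ \cite{YH20}. When $\delta>0$, the four-point pair still has the largest testing region \cite{WDH25}, but an inclusion of testing regions no longer yields a simulation \cite{Mat14}. Hirche, Rouz\'e and Stilck Fran\c ca \cite{HRF23} bounded the composition of two mechanisms with an extra factor $e^\eps$ in front of one $\delta$. Alabi and Nuradha \cite{AN26} proved advanced composition when $\delta=0$, and for $\delta>0$ when the adversary measures each output separately. The closest work to ours is that of Nuradha, Bhalerao, Hirche, Wilde and Xu \cite{NBHWX26}. They proved $(k\eps,1-(1-\delta)^k)$-differential privacy against joint measurements, which is the endpoint of the classical optimal curve.

Our first result, Theorem~\ref{thm:main}, covers the entire curve. It bounds the quantum privacy level by the classical optimum plus one correction term for each quantum round. It allows unequal parameters and adaptive adversaries, and it reduces to the theorems of \cite{KOV17,MV18} when no round is quantum. When $\eps$ is small and $k$ is large, the correction is a vanishing fraction of $k\delta$.

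One would like to remove the correction altogether. Our second result, Theorem~\ref{thm:second}, shows that this is impossible and finds its exact asymptotic size in the high privacy regime. The matching attack uses three-dimensional outputs and no adaptivity.

The upper bounds replace the mechanisms by classical ones, one at a time, as in Lindeberg's proof of the central limit theorem. Two ingredients take the place of Blackwell's theorem.
\begin{itemize}
\item The first is a \emph{curvature} inequality. Seen from a single output, the adversary's strategy is a pair of error operators. Besides the linear constraints of a testing region, they satisfy a quadratic operator inequality. This inequality becomes stronger as the privacy loss of the other rounds spreads out.
\item The second is \emph{interpolation}. A classical proof would take the minimum of two positive operators, which need not exist. Given curvature, constructions based on parallel sums and operator means \cite{AD69,KA80} provide a substitute with a controlled loss.
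\end{itemize}
We also use the rank-one decomposition of \cite{NBHWX26}, which we recall next.

\section{Quantum Differential Privacy as Hypothesis Testing}

All spaces are finite dimensional and logarithms are natural. For Hermitian $H$, write $H=H^+-H^-$ for its positive and negative parts. For $A,B\ge0$ let
\[
E(A,B)=\Tr(A-B)^+,\qquad
m(A,B)=\Tr A-E(A,B)=\min_{0\le T\le I}\big\{\Tr A(I-T)+\Tr BT\big\}.
\]
Thus $m$ is the least weighted sum of the two error probabilities, the quantum form of the quantities in \cite{WZ10,KOV17}. Call two states an \emph{$(\eps,\delta)$-pair} if $E(\rho,e^\eps\sigma)\le\delta$ and $E(\sigma,e^\eps\rho)\le\delta$. A mechanism is $(\eps,\delta)$-differentially private exactly when its outputs on neighbors always form such a pair.

For vectors we abbreviate $m(a,b)=m(aa^*,bb^*)$, and likewise for $E$. With $p=|a|^2$ and $q=|b|^2$, the number $E(a,b)$ is the larger root of
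\begin{equation}\label{eq:root}
\lambda^2+(q-p)\lambda=pq-|\langle a,b\rangle|^2 .
\end{equation}
If $\sum_zK_z^*K_z=I$, then tests $T_z$ combine into the test $\sum_z K_z^*T_zK_z$. This gives the data processing inequalities
\begin{equation}\label{eq:dpi}
\sum_z m(K_za,K_zb)\ge m(a,b),\qquad \sum_z E(K_za,K_zb)\le E(a,b).
\end{equation}

\begin{thm}[\cite{NBHWX26}]\label{thm:rankone}
\begin{itemize}
\item[(a)] Any $A,B\ge0$ can be written as $A=\sum_ja_ja_j^*$ and $B=\sum_jb_jb_j^*$ with $\sum_jm(a_j,b_j)=m(A,B)$.
\item[(b)] For all vectors, $m(a\otimes a',b\otimes b')\ge m(a,b)\,m(a',b')$.
\end{itemize}
\end{thm}
A short proof is included in Appendix~\ref{app:rankone}.

\section{Composition of Quantum Differentially Private Mechanisms}

We use the composition experiment of \cite{DRV10,KOV17}, with quantum outputs. Fix $\eps_i>0$ and $\delta_i\in[0,1]$ for $i=1,\dots,k$, and a set $\cQ\subseteq\{1,\dots,k\}$ of \emph{quantum rounds}. The adversary must decide between two hypotheses $H_0$ and $H_1$. Its quantum memory starts in a state $v$ that does not depend on the hypothesis. Round $i$ proceeds as follows.
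\begin{enumerate}
\item The adversary applies a measurement with Kraus operators $(K_z)$ to its memory and records $z$.
\item Using its records, it chooses a mechanism and two neighboring databases. In effect it chooses an $(\eps_i,\delta_i)$-pair $(\rho,\sigma)$. If $i\notin\cQ$, the two states must commute.
\item A fresh system is added to the memory, in state $\rho$ under $H_0$ and $\sigma$ under $H_1$.
\end{enumerate}
After round $k$ the adversary applies a test to its whole memory, and accepts or rejects. Taking $v$ pure and revealing $z$ can only help it. Note that the mechanisms do not act on the adversary's memory. Define
\[
\dQ(\teps)=\sup\big\{\prob_{H_0}(\text{accept})-e^{\teps}\,\prob_{H_1}(\text{accept})\big\},
\]
where the supremum is over all adversaries. The experiment is symmetric in the two hypotheses, so $\dQ(\teps)$ is the least $\tdelta$ for which $(\teps,\tdelta)$-differential privacy is guaranteed.

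\subsection{Privacy region under composition}

Let $L_1,\dots,L_k$ be independent, with $L_i=\eps_i$ with probability $e^{\eps_i}/(1+e^{\eps_i})$ and $L_i=-\eps_i$ otherwise. These are the privacy losses of randomized response. Put
\[
\dP(\teps)=\Ex\big(1-e^{\teps-L_1-\dots-L_k}\big)^+,\qquad
\dC(\teps)=1-\big(1-\dP(\teps)\big)\prod_{i=1}^k(1-\delta_i).
\]

\begin{thm}[{\cite[Theorem 3.3]{KOV17}, \cite{MV18}}]\label{thm:kov}
For classical mechanisms and adversaries, the optimal additive parameter at level $\teps\ge0$ is $\dC(\teps)$. It is attained by non-adaptive queries.
\end{thm}

The quantum result of \cite{NBHWX26} is that $\dC(\teps)$ remains valid at $\teps=\sum_i\eps_i$ for non-adaptive queries. To state our bound, let
\[
h_\eps(\ell)=\min\Big\{5,\;10\eps\Big(1+\frac2{|\ell|}\Big)\Big\},\qquad
\kappa_i=\sup_{u\in\mathbb R}\;\Ex\, h_{\eps_i}(u+L_{i+1}+\dots+L_k)\le5,
\]
with $h_\eps(0)=5$.

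\begin{thm}\label{thm:main}
For all choices of the parameters and every $\teps\ge0$,
\begin{equation}\label{eq:main}
\dC(\teps)\;\le\;\dQ(\teps)\;\le\;\dC(\teps)+\sum_{i\in\cQ}\kappa_i\delta_i .
\end{equation}
If $k\ge2$ and $(\eps_i,\delta_i)=(\eps,\delta)$ for all $i$, then
\begin{equation}\label{eq:homog}
\dQ(\teps)\;\le\;\dC(\teps)+\delta\,\min\big\{5k,\;10k\eps+80\sqrt k\log k\big\}.
\end{equation}
\end{thm}
The proof is in Section~\ref{sec:main}. Since $\dC\ge1-(1-\delta)^k$, we get $\dQ=(1+o(1))\dC$ uniformly in $\teps$ whenever $k\to\infty$, $\eps\to0$ and $k\delta=O(1)$.

\subsection{Simplified privacy region under composition}

By Hoeffding's inequality, for $t\ge0$,
\begin{equation}\label{eq:hoeff}
\dP\Big(\sum_i\eps_i\tanh(\eps_i/2)+t\Big)\le\exp\Big(-\frac{t^2}{2\sum_i\eps_i^2}\Big).
\end{equation}
Together with $\dC\le\dP+\sum_i\delta_i$, this gives a closed form.

\begin{coro}[Advanced composition]
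For every $\tdelta\in(0,1]$, the composition is
\[
\Big(\sum_i\eps_i\tanh(\eps_i/2)+\sqrt{2\log(1/\tdelta)\textstyle\sum_i\eps_i^2}\;,\;\;\tdelta+\sum_i(1+\kappa_i)\delta_i\Big)\text{-differentially private}.
\]
The second parameter is at most $\tdelta+6\sum_i\delta_i$.
\end{coro}
To our knowledge, this is the first advanced composition theorem for $\delta_i>0$ that holds against joint measurements.

\subsection{The exact correction in the high privacy regime}

Now let every round be quantum, with the same parameters $(\eps,\delta)$.

\begin{thm}\label{thm:second}
Fix $\teps>0$. Let $k\to\infty$, and let $\eps>0$ and $\delta\in(0,1/2]$ vary with $k$ so that
\begin{equation}\label{eq:regime}
k\eps\to\infty,\qquad k\eps^2\log(1/\delta)\to0,\qquad k\delta/\eps\to0 .
\end{equation}
Then $\dC(\teps)=k\delta+o(k\eps\delta)$, whereas
\[
\dQ(\teps)=k\delta+(1+o(1))\,\frac{k\eps\delta}{2(1-e^{-\teps})}.
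\]
The lower bound is achieved by $k$ non-adaptive uses of one mechanism with three-dimensional output.
\end{thm}
The proof is in Section~\ref{sec:second}. As an example, take $\eps=1/(\sqrt k\log k)$, $\delta=k^{-2}$ and $\teps=1$. Then $\dQ-\dC=\Theta(\delta\sqrt k/\log k)$. So Theorem~\ref{thm:kov} fails for quantum outputs, and the correction in \eqref{eq:homog} is of the right order up to a factor $\log^2k$.

The theorem of \cite{DRV10} fails as well. It guarantees $\big(k\eps(e^\eps-1)+\eps\sqrt{2k\log(1/\tdelta)},\,k\delta+\tdelta\big)$-differential privacy. In our example, with $\tdelta=\delta$, the first parameter tends to $0$. The theorem would then give $\dQ(1)\le k\delta+\delta$, which is false for large $k$.

We do not determine $\dQ$ exactly for finite $k$, and we do not claim that the constants or the logarithm in Theorem~\ref{thm:main} are optimal.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

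The lower bound in \eqref{eq:main} follows from Theorem~\ref{thm:kov}. For the upper bound we first prove the interpolation and curvature lemmas. We then use them to replace one mechanism, and finish by induction over the rounds.

Throughout, $\gamma=e^\eps>1$ and $s=\sinh\eps$. A scalar also stands for that multiple of the identity. Given Hermitian operators $x,y$, we write
\[
W_1=y+x/\gamma,\qquad W_2=y+\gamma x,\qquad M=y+x\cosh\eps ,
\]
so that $W_1=M-sx$ and $W_2=M+sx$.

\subsection{Interpolation}

The privacy assumption enters through the following observation. Let $(\rho,\sigma)$ be an $(\eps,\delta)$-pair. Suppose that $W_i=Z_i+R_i$ with $R_i\ge0$ and $Z_1\le Z_2\le\gamma^2Z_1$. Then
\begin{equation}\label{eq:split}
\Tr\rho x+\Tr\sigma y\;\ge\;-\frac{\delta}{2s}\big(\|R_1\|+\|R_2\|/\gamma\big).
\end{equation}
Indeed, $2s(\Tr\rho x+\Tr\sigma y)=\Tr W_1(\gamma\sigma-\rho)+\Tr W_2(\rho-\sigma/\gamma)$. The $Z_i$ contribute $\Tr\rho(Z_2-Z_1)+\Tr\sigma(\gamma Z_1-Z_2/\gamma)\ge0$. The $R_i$ contribute at least $-\delta\|R_1\|-\delta\|R_2\|/\gamma$.

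\begin{lemma}\label{lem:interp}
Let $\alpha,\beta,w\ge0$. Suppose that
\begin{itemize}
\item[(i)] $W_1,W_2\ge0$;
\item[(ii)] some Hermitian $H$ satisfies $-x\le H\le y$ and $-\alpha\le H\le\beta$;
\item[(iii)] $x^2\le wM$.
\end{itemize}
Then every $(\eps,\delta)$-pair satisfies $\Tr\rho x+\Tr\sigma y\ge-\delta\big(\alpha+\beta+(1+1/\gamma)sw\big)$.
\end{lemma}

\begin{proof}
By adding a small positive scalar to $y$, we may assume $W_1,W_2>0$. Let $D=sM^{-1/2}xM^{-1/2}$, so that $\|D\|<1$, and let
\[
\Phi=M-s^2xM^{-1}x=M^{1/2}(1-D^2)M^{1/2}
\]
be the harmonic mean of $W_1$ and $W_2$. Since $(1-D^2)^2(1\pm D)^{-1}\le1\mp D$, we have
\begin{equation}\label{eq:phi}
\Phi W_2^{-1}\Phi\le W_1,\qquad\Phi W_1^{-1}\Phi\le W_2 .
\end{equation}
Condition (iii) is equivalent to $xM^{-1}x\le w$, so $W_1+W_2-2\Phi\le2s^2w$.

By (ii), the operators $\tilde x=x+H+(1-1/\gamma)H^-$ and $\tilde y=y-H+(1-1/\gamma)H^+$ are positive semidefinite. Put
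\[
G_1=\tilde y+\gamma\tilde x=W_2+2sH^+,\qquad G_2=\tilde y+\tilde x/\gamma=W_1+(2s/\gamma)H^- ,
\]
and $Z_i=\Phi G_i^{-1}\Phi$. We have $G_2\le G_1\le\gamma^2G_2$, and hence $Z_1\le Z_2\le\gamma^2Z_1$. By \eqref{eq:phi}, $R_i=W_i-Z_i\ge0$. Expanding $(\Phi-G_i)G_i^{-1}(\Phi-G_i)\ge0$ gives $Z_i\ge2\Phi-G_i$. Therefore
\[
R_1\le W_1+W_2-2\Phi+2sH^+\le2s(sw+\beta),\qquad R_2\le2s(sw+\alpha/\gamma).
\]
Now apply \eqref{eq:split}.
\end{proof}

\subsection{Curvature}

Let $a,b$ be nonzero vectors, and put $A=aa^*$, $B=bb^*$, $p=|a|^2$, $q=|b|^2$ and $\ell=\log(p/q)$. The function $g(t)=m(tA,B)$ is concave. Its \emph{chord at level $\eps$} is the affine function $\beta t+\alpha$ that agrees with $g$ at $t=\gamma$ and $t=1/\gamma$.

Let $H_t=tA-B$, let $\Pi_t$ be the projection onto the support of $H_t^+$, and let $\beta_t=\Tr A(I-\Pi_t)$. Then $g(t')\le\beta_tt'+\Tr B\Pi_t$, with equality at $t'=t$. It follows that $0\le\beta_\gamma\le\beta\le\beta_{1/\gamma}\le p$ and $\alpha\ge0$. Moreover,
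\begin{equation}\label{eq:rr}
\alpha+\beta=\frac{m(\gamma A,B)+m(A,\gamma B)}{1+\gamma}\le m(a,b).
\end{equation}
The middle expression is the value of $m$ after one use of randomized response is appended to $(A,B)$.

If $T$ acts on a tensor product and $a$ belongs to one factor, then $\ev aT$ denotes the resulting operator on the other factor.

\begin{lemma}\label{lem:curv}
Let $T$ be a test on the product of the space of $a,b$ with another space. Put $x=\ev a{I-T}-\beta$ and $y=\ev bT-\alpha$. Then $W_1,W_2\ge0$, and $x^2\le wM$ with $w=2p/s$. If $|\ell|>\eps$, one may also take $w=2\gamma p\coth\frac{|\ell|-\eps}2$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$ in the second space, and let $T_\xi=\ev\xi T$. For $t=\gamma^{\pm1}$,
\begin{equation}\label{eq:gap}
\ev\xi{y+tx}=\Tr(I-T_\xi)H_t^++\Tr T_\xi H_t^-\ge0 .
\end{equation}
Thus $W_1,W_2\ge0$.

\emph{First bound.} We estimate the components of $x\xi$ along $\xi$ and orthogonal to $\xi$. Since $\|x\|\le p$ and $\pm sx\le M$, we have $\ev\xi x^2\le p\ev\xi M/s$.

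Let $\xi'\perp\xi$ be a unit vector and let $z=\langle\xi'|T|\xi\rangle$. From $T^2\le T$ we get $z^*z\le T_\xi-T_\xi^2$, so
\[
|\langle\xi'|x|\xi\rangle|^2=|\ev az|^2\le p\Tr(T_\xi-T_\xi^2)A .
\]
Now $2sA=H_\gamma-H_{1/\gamma}\le H_\gamma^++H_{1/\gamma}^-$. Also $T_\xi-T_\xi^2$ is at most both $I-T_\xi$ and $T_\xi$. By \eqref{eq:gap}, the last display is therefore at most $p\ev\xi{W_1+W_2}/(2s)=p\ev\xi M/s$. Adding the two components gives $|x\xi|^2\le(2p/s)\ev\xi M$.

\emph{Second bound.} Let $t=\gamma^{\pm1}$. We claim that
\begin{equation}\label{eq:coth}
tA\le\frac{tp+q}{|tp-q|}\,|H_t|\le\coth\Big(\frac{|\ell|-\eps}2\Big)|H_t| .
\end{equation}
The second inequality is immediate, and so is the first when $a$ and $b$ are parallel. Otherwise $H_t$ has eigenvalues $\lambda_+>0>-\lambda_-$ on their span. Let $u_\pm$ and $v_\pm$ be the squared moduli of the coordinates of $\sqrt t\,a$ and $b$ in the eigenbasis. The off-diagonal entry of $H_t$ vanishes, so $u_+u_-=v_+v_-$. Hence $v_+=ru_+$ and $u_-=rv_-$ for some $r\in[0,1)$, and $\lambda_+=(1-r)u_+$ and $\lambda_-=(1-r)v_-$. Thus
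\[
t\ev a{\,|H_t|^{-1}}=\frac{1+r}{1-r}=\frac{tp+q}{\lambda_++\lambda_-}\le\frac{tp+q}{|tp-q|},
\]
which proves \eqref{eq:coth}.

Let $x_t=\ev a{I-T}-\beta_t=\ev a{\Pi_t\otimes I-T}$, and let $N=\ev\xi{(\Pi_t\otimes I-T)^2}\ge0$. Then $|x_t\xi|^2\le p\Tr NA$. Since $N\le\Pi_t-\Pi_tT_\xi-T_\xi\Pi_t+T_\xi$, equation \eqref{eq:gap} gives $\Tr N|H_t|\le\ev\xi{y+tx}$. With \eqref{eq:coth} we obtain
\[
x_t^2\le\gamma p\coth\Big(\frac{|\ell|-\eps}2\Big)(y+tx).
\]
Finally, $x$ is a convex combination of $x_\gamma$ and $x_{1/\gamma}$, the square is operator convex, and $W_1,W_2\le2M$.
\end{proof}

The next lemma turns curvature into an inequality between numbers, which can be summed over many pairs $(a,b)$, and then turns it back.

\begin{lemma}\label{lem:convert}
Let $x,y$ be Hermitian, $c,w>0$ and $u\ge0$. For vectors $a',b'$ write $d=a'-\sqrt c\,b'$.
\begin{itemize}
\item[(a)] If $x^2\le w(y+cx)$ and $x\ge-u$, then $\ev{a'}x+\ev{b'}y\ge-(cw+u)|d|^2$ for all $a',b'$.
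\item[(b)] If $\ev{a'}x+\ev{b'}y\ge-w|d|^2$ for all $a',b'$, and $x\le u$, then $x^2\le\frac{w+u}c(y+cx)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
\ev{a'}x+\ev{b'}y=\ev{b'}{y+cx}+2\sqrt c\,\mathrm{Re}\langle d,xb'\rangle+\ev dx .
\]
For (a), this is at least $|xb'|^2/w-2\sqrt c\,|d|\,|xb'|-u|d|^2\ge-(cw+u)|d|^2$. For (b), take $d=-\sqrt c\,xb'/(w+u)$.
\end{proof}

\subsection{Replacing one mechanism}

\begin{propo}\label{prop:step}
Let $(a_r,b_r)$ be finitely many pairs of nonzero vectors, with associated quantities $p_r,\ell_r,\alpha_r,\beta_r$ at level $\eps$. Let $p=\sum_rp_r$ and $\theta\in[0,1]$. Suppose that $0\le X\le2p$, $Y\ge0$, and
\begin{equation}\label{eq:sound}
\ev{a'}X+\ev{b'}Y\ge\theta\sum_rm(a_r\otimes a',b_r\otimes b')\qquad\text{for all }a',b'.
\end{equation}
Then every $(\eps,\delta)$-pair satisfies
\[
\Tr\rho X+\Tr\sigma Y\ge\theta(1-\delta)\sum_r(\alpha_r+\beta_r)-\delta\sum_rp_rh_\eps(\ell_r).
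\]
If $\rho$ and $\sigma$ commute, the last sum can be omitted.
\end{propo}

\begin{proof}
Put $\alpha=\theta\sum_r\alpha_r$, $\beta=\theta\sum_r\beta_r$, $x=X-\beta$ and $y=Y-\alpha$. Taking $a'=\gamma^{\pm1/2}b'$ in \eqref{eq:sound} gives $W_1,W_2\ge0$, which is condition (i) of Lemma~\ref{lem:interp}.

\emph{Commuting states.} Take a common eigenvector with eigenvalues $P,Q$, and let $x_0\ge-\beta$ and $y_0\ge-\alpha$ be the corresponding diagonal entries of $x,y$. From $y_0+\gamma^{\pm1}x_0\ge0$ we get
\[
Px_0+Qy_0\ge-\beta(P-\gamma Q)^+-\alpha(Q-\gamma P)^+ .
\]
Summing over the eigenbasis gives $\Tr\rho x+\Tr\sigma y\ge-\delta(\alpha+\beta)$, as claimed. For general states we verify the other two conditions of Lemma~\ref{lem:interp}.

\emph{Condition (ii).} By Theorem~\ref{thm:rankone}(b) and \eqref{eq:rr}, the right side of \eqref{eq:sound} is at least $(\alpha+\beta)m(a',b')$. By Theorem~\ref{thm:rankone}(a), it follows that $\Tr XA'+\Tr YB'\ge(\alpha+\beta)m(A',B')$ for all $A',B'\ge0$. In other words,
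\[
\min_{\substack{A',B'\ge0\\ \Tr A'+\Tr B'=1}}\;\max_{0\le T\le I}\;\Big\{\Tr A'\big(X-(\alpha+\beta)(I-T)\big)+\Tr B'\big(Y-(\alpha+\beta)T\big)\Big\}\ge0 .
\]
The minimax theorem yields a test $T$ with $X\ge(\alpha+\beta)(I-T)$ and $Y\ge(\alpha+\beta)T$. Take $H=(\alpha+\beta)T-\alpha$.

\emph{Condition (iii).} Let $c=\cosh\eps$, and let $w_r$ be the smallest constant that Lemma~\ref{lem:curv} provides for $(a_r,b_r)$. Apply that lemma and Lemma~\ref{lem:convert}(a) to a test attaining $m(a_r\otimes a',b_r\otimes b')$. This gives
\[
m(a_r\otimes a',b_r\otimes b')\ge\beta_r|a'|^2+\alpha_r|b'|^2-(cw_r+\beta_r)\,|a'-\sqrt c\,b'|^2 .
\]
Insert this in \eqref{eq:sound} and use Lemma~\ref{lem:convert}(b) with $x\le2p-\beta$. We get $x^2\le wM$ with $w=\sum_rw_r+2p/c$.

By Lemma~\ref{lem:interp}, it remains to check that
\[
(1+1/\gamma)\big(sw_r/p_r+2\tanh\eps\big)\le h_\eps(\ell_r).
\]
Since $w_r\le2p_r/s$, the left side is at most $4\gamma(\gamma+1)/(\gamma^2+1)\le2+2\sqrt2<5$. This suffices when $\eps>1/2$ or $|\ell_r|<4\eps$. In the remaining case, $(\gamma+1)s\le3\eps$ and $\coth\frac{|\ell_r|-\eps}2\le1+\frac8{3|\ell_r|}$. The left side is then also at most $10\eps+16\eps/|\ell_r|$.
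\end{proof}

\subsection{Induction over the rounds}\label{sec:induction}

Fix an adversary and its records after round $i$. The rest of its strategy defines operators $0\le X,Y\le I$ on the current memory. If the memory is in the pure state $a$, then $\ev aX$ is the probability of eventually rejecting under $H_0$, and $\ev aY$ is the probability of eventually accepting under $H_1$. After round $k$ we have $(X,Y)=(I-T,T)$ for a test $T$. The operators before a round are related to the operators $(X_z,Y_z)$ after it by
\begin{equation}\label{eq:rec}
\ev aX+\ev bY=\sum_z\Big(\Tr\rho_z\ev{K_za}{X_z}+\Tr\sigma_z\ev{K_zb}{Y_z}\Big).
\end{equation}

Let $(P_r)$ and $(Q_r)$ be the two output distributions of randomized response in rounds $i+1,\dots,k$. Under $P$, the variable $\log(P_r/Q_r)$ has the law of $L_{i+1}+\dots+L_k$. Define
\[
m_i(a,b)=\sum_rm\big(\sqrt{P_r}\,a,\sqrt{Q_r}\,b\big),\qquad
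\theta_i=\prod_{j>i}(1-\delta_j),\qquad e_i=\sum_{j>i,\;j\in\cQ}\kappa_j\delta_j .
\]
We may assume $e_0\le1$, since otherwise \eqref{eq:main} is trivial. We show by downward induction that the operators after round $i$ satisfy
\begin{equation}\label{eq:ind}
\ev aX+\ev bY\ge\theta_im_i(a,b)-e_i|a|^2\qquad\text{for all vectors }a,b .
\end{equation}
For $i=k$ this is the definition of $m$.

Assume \eqref{eq:ind} for $i$. By \eqref{eq:dpi} and \eqref{eq:rec}, it suffices to show that, for each $z$ and all $a,b$,
\begin{equation}\label{eq:branch}
\Tr\rho_z\ev a{X_z}+\Tr\sigma_z\ev b{Y_z}\ge\theta_{i-1}m_{i-1}(a,b)-e_{i-1}|a|^2 .
\end{equation}
This is trivial if $a=0$ or $b=0$. Otherwise, apply Proposition~\ref{prop:step} at level $\eps_i$ to the operators $\ev a{X_z}+e_i|a|^2$ and $\ev b{Y_z}$, with $(a_r,b_r)=(\sqrt{P_r}\,a,\sqrt{Q_r}\,b)$ and $\theta=\theta_i$. Its hypothesis \eqref{eq:sound} is \eqref{eq:ind} for the vectors $a\otimes a'$ and $b\otimes b'$. By \eqref{eq:rr}, $\sum_r(\alpha_r+\beta_r)=m_{i-1}(a,b)$. By the definition of $\kappa_i$, $\sum_rp_rh_{\eps_i}(\ell_r)\le\kappa_i|a|^2$. This proves \eqref{eq:branch}.

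Now take $i=0$, $a=v$ and $b=e^{\teps/2}v$. Then $m_0(a,b)=1-\dP(\teps)$, and \eqref{eq:ind} gives \eqref{eq:main}.

\emph{Equal parameters.} For \eqref{eq:homog} we may assume $\eps\le1/2$, because $\kappa_i\le5$. Let $n=k-i$. The sum $L_{i+1}+\dots+L_k$ is a rescaled binomial variable with at most $k$ atoms, spaced $2\eps$ apart. Each Bernoulli trial has variance $\varsigma\ge0.23$. For $n\ge1$, Fourier inversion bounds every atom by
\[
\frac1{2\pi}\int_{\mathbb R} e^{-2n\varsigma t^2/\pi^2}\,dt=\sqrt{\frac{\pi}{8n\varsigma}}\le\frac2{\sqrt{n+1}},
\]
and the last bound also holds for $n=0$. The $j$-th closest atom to any point is at distance at least $(j-1)\eps$ from it. Hence, for $k\ge2$,
\[
\kappa_i\le10\eps+\frac2{\sqrt{n+1}}\Big(5+\sum_{j=1}^{k-1}\min\{5,20/j\}\Big)\le10\eps+\frac{40\log k}{\sqrt{n+1}} .
\]
Summing over $n=0,\dots,k-1$ proves \eqref{eq:homog}. \qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

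Conditions \eqref{eq:regime} imply that $\eps\to0$ and $k\delta\to0$, and that both $\delta$ and $k^2\delta^2$ are $o(k\eps\delta)$. By \eqref{eq:hoeff}, $\dP(t)\le\delta$ for every fixed $t>0$ and all large $k$. The same is true when $\eps$ is replaced by $2\eps$. In particular, $\dC(\teps)=k\delta+o(k\eps\delta)$.

\subsection{Achievability}

We give $\rho$ a small amplitude in a direction where $\sigma$ has just enough noise to hide it. Over $k$ copies the amplitudes add up in one collective direction, while the noise in that direction does not grow.

For large $k$ we have $q:=\gamma(1-\delta)>1$. Put $\nu=\delta/2$ and $\mu=\nu(1-1/q)=(1+o(1))\eps\delta/2$. With an orthonormal basis $f_0,f_1,f_2$, let $\psi=\sqrt{1-\mu}\,f_0+\sqrt\mu\,f_1$ and
\[
\rho=(1-\delta)\,\psi\psi^*+\delta\,f_2f_2^*,\qquad\sigma=(1-\nu)\,f_0f_0^*+\nu\,f_1f_1^* .
\]
This is an $(\eps,\delta)$-pair. In one direction, inverting $\sigma$ on its support,
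\[
\ev\psi{\sigma^{-1}}=\frac{1-\mu}{1-\nu}+\frac\mu\nu\le\frac1{1-\delta}+\gamma-1\le\frac\gamma{1-\delta}.
\]
So $(1-\delta)\psi\psi^*\le\gamma\sigma$, and $E(\rho,\gamma\sigma)=\delta$. In the other direction, \eqref{eq:root} gives
\[
E(\sigma,\gamma\rho)\le\nu+E(f_0,\sqrt q\,\psi)\le\nu+\frac{q\mu}{q-1}=\delta .
\]

Let $\Pi$ be the projection onto the span of the basis strings of length $k$ that contain $f_2$. Let $\omega$ be the normalized sum of the $k$ strings that consist of one $f_1$ and $k-1$ copies of $f_0$. Put
\[
t=e^{\teps},\qquad\vartheta=\frac{\sqrt{k\mu}}{t-1},\qquad
\varphi=\frac{\omega+\vartheta f_0^{\otimes k}}{\sqrt{1+\vartheta^2}},\qquad T=\Pi+\varphi\varphi^* .
\]
Then $T$ is a test. With $r=(1-\delta)^k(1-\mu)^k$,
\[
\Tr T\rho^{\otimes k}\ge1-(1-\delta)^k+\frac{r(\sqrt{k\mu}+\vartheta)^2}{1+\vartheta^2},\qquad
\Tr T\sigma^{\otimes k}\le\frac{\nu+\vartheta^2}{1+\vartheta^2}.
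\]
Therefore
\[
\dQ(\teps)\ge1-(1-\delta)^k+\frac1{1+\vartheta^2}\Big(k\mu\,\frac{t(rt-1)}{(t-1)^2}-t\nu\Big).
\]
Since $r\to1$ and $\vartheta\to0$, the right side equals $k\delta+(1+o(1))\,k\eps\delta/(2(1-e^{-\teps}))$.

\subsection{Converse}

We repeat the induction of Section~\ref{sec:induction}, but compare with randomized response at level $2\eps$. This costs nothing under \eqref{eq:regime}, and it gives curvature with respect to $W_1$ and $W_2$ separately. That stronger hypothesis allows a sharper interpolation lemma.

\begin{lemma}\label{lem:interp2}
Let $p,u\ge0$ and $w>0$. Suppose that $-p\le x\le u$, $x^2\le wW_1$ and $x^2\le wW_2$. Put $\kappa=sw$. Then every $(\eps,\delta)$-pair satisfies
\[
\Tr\rho x+\Tr\sigma y\ge-\delta\big(\max\{p,5\kappa/2\}+u+\kappa/2\big).
\]
\end{lemma}

\begin{proof}
Fix $0<\zeta\le s\kappa$. Define two functions $J,R$ of the operator $x$ by
\[
(J,R)=\begin{cases}(0,\;s|x|+s\kappa)&\text{where }|x|\le2\kappa,\\ (s|x|,\;s|x|+\zeta)&\text{where }|x|>2\kappa.\end{cases}
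\]
For both signs, $R\mp sx>0$ and
\[
(J\mp sx)^2(R\mp sx)^{-1}\le x^2/w\le M\mp sx .
\]
Let $S=R-J>0$ and $G=M+R-2J$. Then
\[
G=(M\mp sx)+(R\mp sx)-2(J\mp sx)\ge S^2(R\mp sx)^{-1}>0 .
\]
Hence $V=R-SG^{-1}S$ satisfies $\pm sx\le V\le R$. Also $SG^{-1}S\ge2S-G$, which gives $V\le M$.

Apply \eqref{eq:split} with $Z_1=Z_2=M-V$, $R_1=V-sx$ and $R_2=V+sx$. We have
\[
\|R_1\|\le\|R-sx\|\le\max\{2sp+\zeta,\,5s\kappa\},\qquad\|R_2\|\le\|R+sx\|\le2su+s\kappa .
\]
Let $\zeta\to0$.
\end{proof}

Fix $\eta\in(0,\teps)$ and $\tau\in(0,1)$, and put $w_0=1/(1-e^{-\eta})$. From now on $C$ denotes constants that depend only on $\eta$ and $\tau$, and $\eps$ is assumed small in terms of $\eta$ and $\tau$.

\begin{lemma}\label{lem:curv2}
Let $a,b$ be nonzero, $p=|a|^2$ and $N=E(a,e^{-\eta/2}b)$. Let $\chi(r)=ur-u'$ be the affine function that agrees with $f(r)=E(\sqrt r\,a,b)$ at $r=e^{\pm2\eps}$. Then $0\le u\le\min\{p,CN\}$. For $c=e^{\pm\eps}$ and all $a',b'$, with $d=a'-\sqrt c\,b'$,
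\begin{equation}\label{eq:curv2}
E(a\otimes a',b\otimes b')\le u|a'|^2-u'|b'|^2+w|d|^2 .
\end{equation}
Here one may take either (a) $w=5p/\eps$, or (b) $w=(1+\tau)w_0p+CN/\eps$.
\end{lemma}

\begin{proof}
In terms of the chord at level $2\eps$, we have $u=p-\beta$ and $u'=\alpha$. The function $f$ is convex, nonnegative and nondecreasing, and $f(e^\eta)=e^\eta N$. So it is $CN$-Lipschitz on $[0,e^{\eta/2}]$, and $u,u'\le CN$.

(a) Apply Lemma~\ref{lem:curv} at level $2\eps$. The operator $y+cx$ is a convex combination of the positive operators $y+e^{\pm2\eps}x$, with both weights at least $1/5$. Hence $x^2\le\frac{5p}{2\eps}(y+cx)$. Lemma~\ref{lem:convert}(a), applied to an optimal test, gives \eqref{eq:curv2}.

(b) Let $\zeta>0$ be a small constant depending on $\eta$ and $\tau$. If $N>\zeta p$, then (b) follows from (a). So assume $N\le\zeta p$. With $q=|b|^2$ we have $N\ge p-e^{-\eta}q$, and hence $p/q\le e^{-\eta}/(1-\zeta)$. There are two cases.

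\emph{Case $|d|\le\zeta|b'|$.} Normalize $|b'|=1$ and put $r=|a'|^2$. Then $|r-c|\le3|d|\le3\zeta$, so $r\le e^{\eta/2}$ and $pr<q$. Compare \eqref{eq:root} for the pairs $(a\otimes a',b\otimes b')$ and $(\sqrt r\,a,b)$. The left sides coincide. The first right side exceeds the second by
\[
|\langle a,b\rangle|^2\big(r-|\langle a',b'\rangle|^2\big)\le pq|d|^2 .
\]
As a function of the right side, the root has derivative at most $1/(q-pr)$. Thus
\[
E(a\otimes a',b\otimes b')\le f(r)+\frac{p|d|^2}{1-pr/q}\le f(r)+(1+\tau)w_0p|d|^2 .
\]
On $[e^{-2\eps},e^{2\eps}]$ we have $f\le\chi$. If $r$ lies outside this interval, then $|r-c|\ge\eps/2$, and so $f(r)-\chi(r)\le CN|r-c|\le CN|d|^2/\eps$.

\emph{Case $|d|>\zeta|b'|$.} Now $|a'|^2+|b'|^2\le C|d|^2$. Theorem~\ref{thm:rankone}(b), applied to $(a,e^{-\eta/2}b)$ and $(a',e^{\eta/2}b')$, gives
\[
E(a\otimes a',b\otimes b')\le N|a'|^2+p\,E(a',e^{\eta/2}b').
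\]
By Cauchy--Schwarz, $a'a'^*\le e^\eta b'b'^*+dd^*/(1-ce^{-\eta})$. So the last term is at most $(1+\tau)w_0p|d|^2$. Finally, $N|a'|^2-u|a'|^2+u'|b'|^2\le CN|d|^2$.
\end{proof}

Let $(P_r)$ and $(Q_r)$ now be the output distributions of $j$ uses of randomized response at level $2\eps$. Define
\[
E_j(a,b)=\sum_rE\big(\sqrt{P_r}\,a,\sqrt{Q_r}\,b\big),\qquad E_j'(a,b)=E_j(a,e^{-\eta/2}b).
\]
By \eqref{eq:rr}, $E_j'\le E_{j+1}'$. We claim that, when $j$ rounds remain,
\begin{equation}\label{eq:ind2}
\ev a{I-X}-\ev bY\le E_j(a,b)+\lambda_jE_j'(a,b)+e_j|a|^2\qquad\text{for all }a,b,
\end{equation}
where $\lambda_0=e_0=0$ and, for a suitable $C$,
\[
\lambda_{j+1}=\lambda_j+C\delta,\qquad
e_{j+1}=e_j+\delta\big(1+\tfrac12(1+2\tau)w_0\eps\big)+C\delta(\lambda_j+e_j).
\]
The case $j=0$ is the definition of $E$. For the inductive step, \eqref{eq:dpi} and \eqref{eq:rec} again reduce the claim to a single outcome $z$ and nonzero vectors $a,b$. Put
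\[
p=|a|^2,\qquad X'=\ev a{I-X_z},\qquad Y'=\ev b{Y_z},\qquad\Theta=E_j'(a,b)+(\lambda_j+e_j)p .
\]
Apply \eqref{eq:ind2} to $a\otimes a'$ and $b\otimes b'$. Bound the summands of $E_j$ by Lemma~\ref{lem:curv2}(b), and those of $E'_j$ by Lemma~\ref{lem:curv2}(a). For $c=e^{\pm\eps}$ this gives
\[
\ev{a'}{X'}-\ev{b'}{Y'}\le u|a'|^2-u'|b'|^2+w\,|a'-\sqrt c\,b'|^2 ,
\]
where $0\le u\le C\Theta$ and $w=(1+\tau)w_0p+C\Theta/\eps$. By \eqref{eq:rr},
\[
u-u'=E_{j+1}(a,b)+\lambda_jE_{j+1}'(a,b)+e_jp .
\]

Let $x=u-X'$ and $y=Y'-u'$. Then $-p\le x\le u$, and Lemma~\ref{lem:convert}(b) gives $x^2\le\gamma(w+u)W_i$ for $i=1,2$. So Lemma~\ref{lem:interp2} applies with
\[
\kappa=\gamma s(w+u)\le(1+2\tau)w_0\eps p+C\Theta .
\]
Since $\eps$ is small, $5\kappa/2\le p+C\Theta$. We obtain
\[
\Tr\rho_zX'-\Tr\sigma_zY'\le u-u'+\delta\big(p+\tfrac12(1+2\tau)w_0\eps p+C\Theta\big).
\]
Together with $E_j'\le E_{j+1}'$, this proves \eqref{eq:ind2} for $j+1$.

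Because $k\delta\to0$, the recursion gives $\lambda_j,e_j=O(k\delta)$ for $j\le k$. Hence
\[
e_k=k\delta\big(1+\tfrac12(1+2\tau)w_0\eps\big)+O(k^2\delta^2).
\]
Take $j=k$, $a=v$ and $b=e^{\teps/2}v$ in \eqref{eq:ind2}. Then $E_k$ and $E_k'$ are the values of $\dP$ for level $2\eps$ at $\teps$ and at $\teps-\eta$. Both are at most $\delta$ for large $k$. Therefore
\[
\limsup_{k\to\infty}\frac{\dQ(\teps)-k\delta}{k\eps\delta}\le\frac{1+2\tau}{2(1-e^{-\eta})}.
\]
Letting $\tau\to0$ and $\eta\to\teps$ completes the proof. \qed

\appendix
\section{Proof of Theorem \ref{thm:rankone}}\label{app:rankone}

Both statements are due to \cite{NBHWX26}. We prove them here to keep the paper self-contained.

(a) Let $\Delta=(A-B)^+$, so that $A\le B+\Delta$. By Douglas's factorization lemma \cite{Dou66}, $A^{1/2}=B^{1/2}S+\Delta^{1/2}U$ with $S^*S+U^*U\le I$. By the same lemma, $U=U'(I-S^*S)^{1/2}$ with $\|U'\|\le1$. Choose orthonormal bases $(\xi_j)$ and $(\xi'_j)$ with $S\xi_j=s_j\xi_j'$ and $s_j\in[0,1]$. Put
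\[
a_j=A^{1/2}\xi_j,\qquad b_j=B^{1/2}\xi_j',\qquad d_j=\Delta^{1/2}U'\xi_j .
\]
Then $A=\sum_ja_ja_j^*$, $B=\sum_jb_jb_j^*$ and $a_j=s_jb_j+(1-s_j^2)^{1/2}d_j$. By Cauchy--Schwarz, $a_ja_j^*\le b_jb_j^*+d_jd_j^*$. Hence $\sum_jE(a_j,b_j)\le\sum_j|d_j|^2\le E(A,B)$. The reverse inequality holds because $E$ is subadditive.

(b) We may assume that all four vectors are nonzero. Let $p=|a|^2$, $q=|b|^2$ and $F=|\langle a,b\rangle|^2/(pq)$. By \eqref{eq:root}, $m(a,b)$ is the largest $\mu\in[0,\min\{p,q\}]$ with $(1-\mu/p)(1-\mu/q)\ge1-F$, and equality holds at this value. Thus $F=u+v-uv$, where $u=m(a,b)/p$ and $v=m(a,b)/q$. Define $F',u',v'$ in the same way for $(a',b')$.

Take independent events $U,V,U',V'$ with probabilities $u,v,u',v'$. Since $(U\cap U')\cup(V\cap V')\subseteq(U\cup V)\cap(U'\cup V')$, we have $(1-uu')(1-vv')\ge1-FF'$. So $\mu=m(a,b)\,m(a',b')$ is admissible for the product pair. \qed

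\begin{thebibliography}{NBHWX26}
\small
\bibitem[AD69]{AD69} W.~N. Anderson and R.~J. Duffin, \emph{Series and parallel addition of matrices}, J. Math. Anal. Appl. 26 (1969).
\bibitem[AN26]{AN26} D.~Alabi and T.~Nuradha, \emph{When does quantum differential privacy compose?}, ITC 2026; arXiv:2601.00337.
\bibitem[DKM+06]{DKM06} C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov and M.~Naor, \emph{Our data, ourselves: privacy via distributed noise generation}, EUROCRYPT 2006.
\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith, \emph{Calibrating noise to sensitivity in private data analysis}, TCC 2006.
\bibitem[Dou66]{Dou66} R.~G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. 17 (1966).
\bibitem[DRV10]{DRV10} C.~Dwork, G.~N. Rothblum and S.~Vadhan, \emph{Boosting and differential privacy}, FOCS 2010.
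\bibitem[HRF23]{HRF23} C.~Hirche, C.~Rouz\'e and D.~Stilck Fran\c ca, \emph{Quantum differential privacy: an information theory perspective}, IEEE Trans. Inf. Theory 69 (2023).
\bibitem[KA80]{KA80} F.~Kubo and T.~Ando, \emph{Means of positive linear operators}, Math. Ann. 246 (1980).
\bibitem[KOV17]{KOV17} P.~Kairouz, S.~Oh and P.~Viswanath, \emph{The composition theorem for differential privacy}, IEEE Trans. Inf. Theory 63 (2017); arXiv:1311.0776.
\bibitem[Mat14]{Mat14} K.~Matsumoto, \emph{An example of a quantum statistical model which cannot be mapped to a less informative one by any trace preserving positive map}, preprint (2014).
\bibitem[MV18]{MV18} J.~Murtagh and S.~Vadhan, \emph{The complexity of computing the optimal composition of differential privacy}, Theory of Computing 14 (2018).
\bibitem[NBHWX26]{NBHWX26} T.~Nuradha, S.~Bhalerao, C.~Hirche, M.~M. Wilde and M.~Xu, \emph{Super-multiplicativity of the noncommutative minimum and applications to quantum privacy and hypothesis testing}, arXiv:2611.30038.
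\bibitem[WDH25]{WDH25} N.~A. Warsi, A.~Dasgupta and M.~Hayashi, \emph{Quantum information ordering and differential privacy}, arXiv:2511.01467.
\bibitem[WZ10]{WZ10} L.~Wasserman and S.~Zhou, \emph{A statistical framework for differential privacy}, J. Amer. Statist. Assoc. 105 (2010).
\bibitem[YH20]{YH20} Y.~Yoshida and M.~Hayashi, \emph{Classical mechanism is optimal in classical-quantum differentially private mechanisms}, ISIT 2020.
\bibitem[ZY17]{ZY17} L.~Zhou and M.~Ying, \emph{Differential privacy in quantum computation}, CSF 2017.
\end{thebibliography}

\end{document}
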